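\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}
\title[Algebraic $K$-theory of wreath products]{A short proof of the formula for the algebraic $K$-theory of wreath products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Kranz--Nishikawa formula for the algebraic $K$-theory of regular group rings of wreath products $H\wr G$, where $H$ is finite and $G$ satisfies the Farrell--Jones conjecture. A triangular matrix takes the place of virtual equivalences and of the algebraic version of Izumi's theorem.
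\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A group $G$ satisfies the \emph{$K$-theoretic Farrell--Jones conjecture with coefficients} \cite{FJ,BR} if the assembly map
\[
H^G_*(\mathcal E_{\mathrm{VCyc}}G,\mathbb K_{\mathcal A})\to K_*(\mathcal A\rtimes G)
\]
is bijective whenever $G$ acts on an additive category $\mathcal A$. Hyperbolic groups are among the many known examples \cite{BLR}. For such a group, one can check that an equivariant functor induces an isomorphism on $K_*(-\rtimes G)$ by checking it for the finite-by-cyclic subgroups. This is the \emph{Going-Down principle} (Lemma \ref{lem:down}).

Kranz and Nishikawa applied this principle to the wreath product $H\wr G=(\bigoplus_GH)\rtimes G$. Our purpose is to give a simpler proof of their main result \cite[Theorem C]{KN}. Let $\FIN(G)$ be the set of finite subsets of $G$, including the empty one, and let $G_F$ be the stabilizer of $F\in\FIN(G)$ under left translation. Let $I_R[H]\subseteq R[H]$ be the augmentation ideal.

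\begin{introtheorem}[Theorem \ref{thm:main}]\label{thm:intro}
Suppose that $H$ is a finite group and that the $K$-theoretic Farrell--Jones conjecture with coefficients holds for $G$. Let $R$ be a regular commutative ring in which $|H|$ and the orders of all finite subgroups of $G$ are units. Then the inclusions of the rings $I_R[H]^{\otimes F}\rtimes G_F$ into $R[H\wr G]$ induce an isomorphism
\[
\bigoplus_{[F]\in G\backslash\FIN(G)}K_*(I_R[H]^{\otimes F}\rtimes G_F)\xrightarrow{\ \cong\ }K_*(R[H\wr G]).
\]
\end{introtheorem}

Our proof never uses that $R$ is commutative, so it also gives the extension in \cite[Remark 4.7]{KN}. After going down, there are two kinds of subgroups to consider:
\begin{enumerate}
\item finite groups $C$,
\item semidirect products $C\rtimes\Z$ with $C$ finite.
\end{enumerate}
The first kind accounts for most of the work in \cite{KN}. There, one introduces virtual equivalences and equivariant direct sums of functors, and proves by a recursive construction that tensor powers preserve virtual equivalences \cite[Theorem B]{KN}. This is an analogue of a theorem of Izumi \cite{Izumi}. A motivic theorem of the same type has since been proved by Hilman and Ramzi \cite{HR}. We need no result of this type. Once the shift is restricted to finitely many coordinates, the map in Theorem \ref{thm:intro} is a triangular matrix with Morita isomorphisms on the diagonal.

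For the second kind, \cite{KN} establishes regularity properties of tensor products and crossed products of additive categories. We only need them for group rings of locally finite groups, where they follow from Maschke's argument. The Wang sequence can then be evaluated by hand, because $\Z$ permutes the summands indexed by nonempty sets freely.

The ideas have the following sources. The reduction to finite-by-cyclic subgroups via \cite{DQR}, and the removal of Nil-terms by regular coherence via \cite{BL}, are the strategy of \cite{KN}. We use the same external theorems, but no result of \cite{KN} itself. The triangularity argument, and the comparison with a diagonal subcategory in the final proof, are adapted from the work of Cuntz, Echterhoff and Li on $C^*$-crossed products \cite{CEL}, which Li applied to lamplighter groups in \cite{Li}. Corti\~nas and Li \cite{CL} have recently studied this ``discretisation'' in algebraic $K$-theory. Their results on proper groupoids overlap with our Lemma \ref{lem:finite} when $H=\Z/2$. Our use of the Wang sequence parallels the Pimsner--Voiculescu computation for $H\wr\Z$ in \cite{FPV}. What we add is that these arguments, applied directly to the group ring, suffice for Theorem \ref{thm:intro}. We do not reprove the results of \cite{KN} on other Bernoulli shifts.

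\section{Linear categories}\label{sec:prelim}

Rings have units and modules are right modules. A \emph{linear category} is a small category enriched over abelian groups, and all functors are additive on morphisms. We regard a ring as a linear category with one object. By $K_*(\mathcal C)$ we mean the non-connective $K$-theory of the additive category $\mathcal C_\oplus$ of finite tuples and matrices over $\mathcal C$. A ring homomorphism $f\colon A\to B$, unital or not, acts on $K$-theory through $P\mapsto P\otimes_Af(1)B$. The following properties are standard, see \cite{LS14,BL}.
\begin{enumerate}
\item[(K1)] Isomorphic functors induce the same map. In particular, inner automorphisms of rings induce the identity.
\item[(K2)] $K_*$ preserves filtered colimits, and finite products of rings or of additive categories. Hence, if $\mathcal C$ is partitioned into full subcategories $\mathcal C_i$ with no nonzero morphisms between different ones, then $K_*(\mathcal C)=\bigoplus_iK_*(\mathcal C_i)$.
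\item[(K3)] A fully faithful functor induces an isomorphism if each object of its target is a retract of a finite sum of objects in its image. In particular, $qBq\subseteq B$ induces an isomorphism for each idempotent $q$ with $BqB=B$.
\end{enumerate}

If a group $L$ acts on $\mathcal C$, the \emph{crossed product} $\mathcal C\rtimes L$ has the objects of $\mathcal C$, and its morphisms and composition are given by
\[
\Hom_{\mathcal C\rtimes L}(x,y)=\bigoplus_{l\in L}\Hom_{\mathcal C}(lx,y)\,l,\qquad (fl)\circ(f'l')=(f\circ l(f'))\,ll'.
\]
A group is \emph{finite-by-cyclic} if it is finite or of the form $C\rtimes\Z$ with $C$ finite.

\begin{lemma}[Going-Down principle]\label{lem:down}
Suppose that $G$ satisfies the $K$-theoretic Farrell--Jones conjecture with coefficients. If an equivariant functor between linear $G$-categories induces an isomorphism on $K_*(-\rtimes V)$ for all finite-by-cyclic $V\subseteq G$, then it induces an isomorphism on $K_*(-\rtimes G)$.
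\end{lemma}
\begin{proof}
Since $(\mathcal C\rtimes L)_\oplus=\mathcal C_\oplus\rtimes L$, we may assume that the categories are additive. By \cite[Corollary 1.2 and Remark 1.6]{DQR}, the assembly map remains bijective if $\mathcal E_{\mathrm{VCyc}}G$ is replaced by the classifying space $X$ for the family of finite-by-cyclic subgroups. The $G$-homology theory $H^G_*(-,\mathbb K_{\mathcal A})$ is natural in $\mathcal A$, and its value on $G/V$ is $K_*(\mathcal A\rtimes V)$ \cite{BR}. Our functor thus induces an isomorphism on each orbit occurring in $X$. By induction over the skeleta, it induces one on $X$.
\end{proof}

A ring is \emph{regular coherent} if each finitely presented module has a finite resolution by finitely generated projective modules, and \emph{regular} if it is also Noetherian. If $R$ is regular, so is $R[\Z^m]$, by Hilbert's basis and syzygy theorems (see \cite[Theorem 10.1]{BL}). We need one further result, which goes back to Waldhausen \cite{Wal}.

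\begin{theorem}[Wang sequence; {\cite[Theorem 0.1]{LS16}, \cite[Theorem 7.8]{BL}}]\label{thm:wang}
Let $\alpha$ be an automorphism of a ring $B$ such that $B[\Z^m]$ is regular coherent for all $m\ge0$. Then there is a long exact sequence
\[
\cdots\to K_n(B)\xrightarrow{1-\alpha_*}K_n(B)\to K_n(B\rtimes_\alpha\Z)\to K_{n-1}(B)\to\cdots\qquad(n\in\Z),
\]
natural in $(B,\alpha)$, in which the map to $K_n(B\rtimes_\alpha\Z)$ is induced by the inclusion.
\end{theorem}

\section{Bernoulli shifts by finite groups}\label{sec:finite}

From now on, $G$ is a group, $H$ is a finite group, and $R$ is a possibly noncommutative ring in which $|H|$ is invertible. For $Y\subseteq G$, put
\[
S_Y=R\Big[\bigoplus_YH\Big]\ \subseteq\ S=R\Big[\bigoplus_GH\Big].
\]
The group $G$ acts on $S$ by shifting coordinates, and $S\rtimes G=R[H\wr G]$. For $z\in G$, let $e_z\in S$ be the average of the elements of the $z$-th copy of $H$. This is a central idempotent of $S$. For $F\in\FIN(G)$, put
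\[
p_F=\prod_{z\in F}(1-e_z),\qquad I_F=p_FS_F.
\]
Then $I_F$ is a ring with unit $p_F$, and $g\in G$ carries $I_F$ onto $I_{gF}$. Note that $p_\emptyset=1$ and $I_\emptyset=R$. If $R$ is commutative, then $S_F=R[H]^{\otimes F}$ and $I_F=I_R[H]^{\otimes F}$, since multiplication by $1-e_z$ projects the $z$-th copy of $R[H]$ onto its augmentation ideal.

\begin{definition}
Let $L\subseteq G$ be a subgroup and $Y\subseteq G$ an $L$-invariant subset. The inclusions $I_F\rtimes L_F\subseteq S_Y\rtimes L$, for one $F$ from each orbit, define a map
\[
\Phi_{L,Y}\colon\bigoplus_{[F]\in L\backslash\FIN(Y)}K_*(I_F\rtimes L_F)\to K_*(S_Y\rtimes L).
\]
We write $\Phi_L$ for $\Phi_{L,G}$.
\end{definition}

Conjugation by $l\in L$ carries $I_F\rtimes L_F$ onto $I_{lF}\rtimes L_{lF}$. By (K1), the bijectivity of $\Phi_{L,Y}$ therefore does not depend on the choice of representatives.

\begin{lemma}\label{lem:finite}
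If $C\subseteq G$ is a finite subgroup, then $\Phi_C$ is an isomorphism.
\end{lemma}
\begin{proof}
The set $G$ is the directed union of its finite $C$-invariant subsets $Y$. By (K2), it suffices to treat $\Phi_{C,Y}$ for such a $Y$. Put $B=S_Y\rtimes C$, and for $F\subseteq Y$ put
\[
q_F=p_F\prod_{z\in Y\setminus F}e_z.
\]
These are orthogonal central idempotents of $S_Y$ with sum $1$. They satisfy $cq_Fc^{-1}=q_{cF}$ for $c\in C$, and $p_F=\sum_{E\supseteq F}q_E$. The orbit sums $\bar q_E=\sum_{E'\in[E]}q_{E'}$ are thus central in $B$, and
\[
B=\prod_{[E]\in C\backslash\FIN(Y)}\bar q_EB.
\]
So $\Phi_{C,Y}$ is a finite square matrix, whose $([E],[F])$-entry is induced by
\begin{equation}\label{eq:entry}
I_F\rtimes C_F\to\bar q_EB,\qquad x\mapsto\bar q_Ex=\bar q_Ep_Fx.
\end{equation}
Now $\bar q_Ep_F$ is the sum of those $q_{E'}$ with $E'\in[E]$ and $E'\supseteq F$. It is zero unless $|E|>|F|$ or $[E]=[F]$. Hence the matrix is triangular when the orbits are ordered by the size of their members.

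On the diagonal we have $\bar q_Fp_F=q_F$, so \eqref{eq:entry} is the composition
\[
I_F\rtimes C_F\xrightarrow{\ x\mapsto q_Fx\ }(q_FS_Y)\rtimes C_F=q_FBq_F\subseteq\bar q_FB.
\]
The equality holds because $q_Fcq_F=0$ for $c\notin C_F$. The first map is bijective: $S_Y$ is the group ring of $H^{Y\setminus F}$ over $S_F$, and $e=\prod_{z\in Y\setminus F}e_z$ is the average of this group, so multiplication by $e$ maps $S_F$ isomorphically onto $eS_Y$. The inclusion induces an isomorphism on $K$-theory by (K3), because the unit $\bar q_F$ is a sum of conjugates of $q_F$. The diagonal entries are therefore invertible, and so is the matrix.
\end{proof}

\section{$K$-theory of wreath products}\label{sec:wreath}

We keep the notation of Section \ref{sec:finite}. In addition, we now assume that $R$ is regular and that the order of each finite subgroup of $G$ is invertible in $R$. The first lemma is standard.

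\begin{lemma}\label{lem:regular}
Let $N$ be a locally finite group whose finite subgroups have orders invertible in $R$. Then $R[N][\Z^m]$ is regular coherent for all $m\ge0$.
\end{lemma}
\begin{proof}
Replacing $R$ by $R[\Z^m]$, we may assume that $m=0$. A finite presentation matrix over $R[N]$ has its entries in $R[N_0]$ for some finite subgroup $N_0$. Each finitely presented $R[N]$-module is thus induced from a finitely generated $R[N_0]$-module $M$. Induction is exact, so it suffices to resolve $M$. As $R[N_0]$ is Noetherian, $M$ has a resolution by finitely generated free $R[N_0]$-modules. As $R$ is regular, some syzygy is projective over $R$. Averaging an $R$-linear splitting over $N_0$ shows that this syzygy is projective over $R[N_0]$.
\end{proof}

\begin{lemma}\label{lem:cyclic}
If $V=C\rtimes\langle t\rangle\subseteq G$ with $C$ finite and $t$ of infinite order, then $\Phi_V$ is an isomorphism.
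\end{lemma}
\begin{proof}
Let $\mathcal R$ be a set of representatives for the $V$-orbits of nonempty finite subsets of $G$. For $F\in\mathcal R$, the group $V_F$ acts freely on $F$. It is therefore finite, and so $V_F=C_F$. It follows that the sets $t^kF$, for $k\in\Z$ and $F\in\mathcal R$, represent each $C$-orbit of nonempty finite subsets exactly once. Put
\[
M_n=\bigoplus_{F\in\mathcal R}K_n(I_F\rtimes C_F).
\]
Let $\alpha$ be the automorphism of $S\rtimes C$ given by conjugation by $t$, so that $S\rtimes V=(S\rtimes C)\rtimes_\alpha\Z$. Since $\alpha^k$ carries $I_F\rtimes C_F$ onto $I_{t^kF}\rtimes C_{t^kF}$, Lemma \ref{lem:finite} gives
\[
K_n(S\rtimes C)/K_n(R[C])\cong\bigoplus_{k\in\Z}M_n,
\]
where $\alpha_*$ acts on the right-hand side as the shift $\sigma$.

Both $R[C]$ and $S\rtimes C=R[(\bigoplus_GH)\rtimes C]$ satisfy the hypothesis of Theorem \ref{thm:wang}, by Lemma \ref{lem:regular}. The map $H\to1$ makes the first ring an $\alpha$-equivariant retract of the second. Hence the Wang sequence of the first is a direct summand of that of the second, and the quotient is an exact sequence
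\[
\bigoplus_{\Z}M_n\xrightarrow{1-\sigma}\bigoplus_{\Z}M_n\to\frac{K_n(S\rtimes V)}{K_n(R[V])}\to\bigoplus_{\Z}M_{n-1}\xrightarrow{1-\sigma}\bigoplus_{\Z}M_{n-1}.
\]
The map $1-\sigma$ is injective, and the summand with $k=0$ maps isomorphically onto its cokernel. So the inclusions $I_F\rtimes V_F\subseteq S\rtimes V$ for $F\in\mathcal R$ induce an isomorphism $M_n\cong K_n(S\rtimes V)/K_n(R[V])$. The remaining summand of $\Phi_V$, for $F=\emptyset$, is the split injection $K_n(R[V])\to K_n(S\rtimes V)$. Thus $\Phi_V$ is bijective.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that $H$ is a finite group and that the $K$-theoretic Farrell--Jones conjecture with coefficients holds for $G$. Let $R$ be a regular ring in which $|H|$ and the orders of all finite subgroups of $G$ are units. Then
\[
\Phi_G\colon\bigoplus_{[F]\in G\backslash\FIN(G)}K_*(I_F\rtimes G_F)\to K_*(R[H\wr G])
\]
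is an isomorphism.
\end{theorem}
\begin{proof}
We realize all the maps $\Phi_L$ by a single equivariant functor. Define linear $G$-categories $\mathcal I\subseteq\mathcal S$, both with object set $\FIN(G)$, by
\[
\Hom_{\mathcal S}(F,E)=p_ESp_F,\qquad
\Hom_{\mathcal I}(F,E)=\begin{cases}I_F,&E=F,\\0,&E\ne F.\end{cases}
\]
Composition is multiplication in $S$, the identity of $F$ is $p_F$, and $G$ acts by the shift. Let $L\subseteq G$ be any subgroup.

In $\mathcal I\rtimes L$, the object $F$ has endomorphism ring $I_F\rtimes L_F$ and is isomorphic to $lF$ via $p_{lF}\,l$. There are no nonzero morphisms between objects in different orbits. By (K2) and (K3), $K_*(\mathcal I\rtimes L)$ is the domain of $\Phi_L$.

In $\mathcal S\rtimes L$, the morphisms from $F$ to $E$ form the group
\[
\bigoplus_{l\in L}p_ESp_{lF}\,l=p_E(S\rtimes L)p_F.
\]
So $F\mapsto p_F(S\rtimes L)$ is a fully faithful functor to the finitely generated projective $(S\rtimes L)$-modules. It sends $\emptyset$ to the free module of rank one. By (K3), it identifies $K_*(\mathcal S\rtimes L)$ with $K_*(S\rtimes L)$.

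Under this functor, the endomorphisms $I_F\rtimes L_F$ of $F$ act on $p_F(S\rtimes L)$ by left multiplication. Thus the map $K_*(\mathcal I\rtimes L)\to K_*(\mathcal S\rtimes L)$ induced by the inclusion is $\Phi_L$. By Lemmas \ref{lem:finite} and \ref{lem:cyclic}, it is an isomorphism for all finite-by-cyclic $L$. By Lemma \ref{lem:down}, it is an isomorphism for $L=G$.
\end{proof}

\begin{remark}
For commutative $R$ we have $I_F=I_R[H]^{\otimes F}$, which gives Theorem \ref{thm:intro}. In general $I_F=R\otimes_\Lambda I_\Lambda[H]^{\otimes F}$ with $\Lambda=\Z[1/|H|]$, which gives the formula of \cite[Remark 4.7]{KN}.
\end{remark}

\begin{thebibliography}{DQR11}

\bibitem[BL24]{BL}
A.~Bartels and W.~L\"uck, \emph{Vanishing of Nil-terms and negative $K$-theory for additive categories}, published 2024; arXiv:2002.03412. Statement numbers are as quoted in \cite{KN}.

\bibitem[BLR08]{BLR}
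A.~Bartels, W.~L\"uck and H.~Reich, \emph{The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups}, Invent. Math. \textbf{172} (2008), 29--70.

\bibitem[BR07]{BR}
A.~Bartels and H.~Reich, \emph{Coefficients for the Farrell--Jones conjecture}, Adv. Math. \textbf{209} (2007), 337--362.

\bibitem[CEL13]{CEL}
J.~Cuntz, S.~Echterhoff and X.~Li, \emph{On the $K$-theory of crossed products by automorphic semigroup actions}, Q. J. Math. \textbf{64} (2013), 747--784.

\bibitem[CL26]{CL}
G.~Corti\~nas and X.~Li, \emph{Discretisation in algebraic $K$-theory of independent ample groupoids and their Steinberg algebras}, arXiv:2610.38791.

\bibitem[DQR11]{DQR}
J.~F. Davis, F.~Quinn and H.~Reich, \emph{Algebraic $K$-theory over the infinite dihedral group: a controlled topology approach}, J. Topol. \textbf{4} (2011), 505--528.

\bibitem[FJ93]{FJ}
F.~T. Farrell and L.~E. Jones, \emph{Isomorphism conjectures in algebraic $K$-theory}, J. Amer. Math. Soc. \textbf{6} (1993), 249--297.

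\bibitem[FPV17]{FPV}
R.~Flores, S.~Pooya and A.~Valette, \emph{$K$-homology and $K$-theory for the lamplighter groups of finite groups}, Proc. Lond. Math. Soc. \textbf{115} (2017), 1207--1226.

\bibitem[HR26]{HR}
K.~Hilman and M.~Ramzi, \emph{Equivariant localizing motives and multiplicative norms on algebraic $K$-theory}, arXiv:2603.15873.

\bibitem[Izu19]{Izumi}
M.~Izumi, \emph{The $K$-theory of the flip automorphisms}, Adv. Stud. Pure Math. \textbf{80} (2019), 123--137.

\bibitem[KN24]{KN}
J.~Kranz and S.~Nishikawa, \emph{Bernoulli shifts on additive categories and algebraic $K$-theory of wreath products}, arXiv:2401.14806.

\bibitem[Li19]{Li}
X.~Li, \emph{$K$-theory for generalized Lamplighter groups}, Proc. Amer. Math. Soc. \textbf{147} (2019), 4371--4378.

\bibitem[LS14]{LS14}
W.~L\"uck and W.~Steimle, \emph{Non-connective $K$- and Nil-spectra of additive categories}, Contemp. Math. \textbf{617} (2014), 205--236.

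\bibitem[LS16]{LS16}
W.~L\"uck and W.~Steimle, \emph{A twisted Bass--Heller--Swan decomposition for the algebraic $K$-theory of additive categories}, Forum Math. \textbf{28} (2016), 129--174.

\bibitem[Wal78]{Wal}
F.~Waldhausen, \emph{Algebraic $K$-theory of generalized free products}, Ann. of Math. (2) \textbf{108} (1978), 135--256.

\end{thebibliography}
\end{document}
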